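# Curves of maximal slope without variational interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ohta and Zhao's *Gradient flows in asymmetric metric spaces and applications* states that minimizing movements are curves of maximal slope and satisfy the energy identity. Like its symmetric predecessor, it is proved by differentiating the Moreau–Yosida approximation and using De Giorgi's variational interpolation. We replace both by one comparison on one ball per time step. The proof is self-contained and removes a solvability hypothesis. It also identifies a topological condition that is automatic in the existence theorem but cannot be omitted when compactness is dropped. We add short proofs of the Finsler theorem and the regularization theorem of the same paper.

## 1. The theorem

We use the setting of [OZ]. Fix $1<p<\infty$ and $q=p/(p-1)$.

**The space.** Let $d:X\times X\to[0,\infty)$ satisfy the triangle inequality and vanish exactly on the diagonal. A set is *bounded* if $d(o,\cdot)$ is bounded on it for some $o\in X$. In the metric topology, $x_n\to x$ means $d(x,x_n)\to0$. We assume:

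- *Local reversibility:* on each bounded set, $d(x,y)\le\theta\,d(y,x)$ for some constant $\theta$. In particular, $d$ is continuous.
- *Forward completeness:* every sequence with $\sup_{j\ge i}d(x_i,x_j)\to0$ converges.

Let $\sigma$ be a Hausdorff topology, weaker than or equal to the metric one, for which $d$ is sequentially lower semicontinuous. We write $\rightharpoonup$ for $\sigma$-convergence.

A curve $\gamma$ belongs to $AC^p$ if $d(\gamma(s),\gamma(t))\le\int_s^tA$ for all $s\le t$ and some $A\in L^p$. The class $AC^1$ is defined likewise. The speed $|\gamma'|(t)=\lim_{h\downarrow0}d(\gamma(t),\gamma(t+h))/h$ exists a.e. and is the smallest such $A$ [RMS, Proposition 2.2].

**The energy.** Let $\phi:X\to(-\infty,\infty]$, not identically $\infty$. Call a set or sequence *controlled* if it is bounded and $\phi$ is bounded above on it. The slope and the relaxed slope are

$$|\partial\phi|(x)=\limsup_{z\to x}\frac{[\phi(x)-\phi(z)]_+}{d(x,z)},\qquad g(x)=\inf\Big\{\liminf_n|\partial\phi|(x_n):(x_n)\text{ controlled},\ x_n\rightharpoonup x\Big\}.$$

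Both are $\infty$ where $\phi=\infty$. The slope is $0$ at isolated points where $\phi<\infty$. We use the following conditions.

- **(L)** If $(x_n)$ is bounded and $x_n\rightharpoonup x$, then $\phi(x)\le\liminf\phi(x_n)$.
- **(C)** $\phi\ge-a-b\,d(o,\cdot)^p$ for some $o\in X$ and $a,b>0$.
- **(K)** Every controlled sequence has a $\sigma$-convergent subsequence.
- **(U)** $g$ is a strong upper gradient for $-\phi$. That is, for every $\gamma\in AC^1([s,t])$, the function $g\circ\gamma$ is Borel and $\phi(\gamma(s))\le\phi(\gamma(t))+\int_s^tg(\gamma)|\gamma'|$.
- **(S)** If $(y_n)$ and $(z_n)$ are controlled, $y_n\rightharpoonup y$ and $d(y_n,z_n)\to0$, then $z_n\rightharpoonup y$.

Condition (S) is trivial when $\sigma$ is the metric topology. It also follows from (K), because every subsequential $\sigma$-limit $z$ of $(z_n)$ has $d(y,z)=0$.

**The scheme.** Take a partition $0=t_0<t_1<\cdots\to\infty$ with steps $\tau_k=t_k-t_{k-1}$ and mesh $\sup_k\tau_k$. A *discrete solution* is a map with $u(0)=x^0$ and $u=x^k$ on $(t_{k-1},t_k]$, where

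$$x^k\ \text{ minimizes }\ \phi+\frac{d(x^{k-1},\cdot)^p}{p\,\tau_k^{p-1}}.$$

Fix $x_0$ with $\phi(x_0)<\infty$. A sequence $(u_n)$ of discrete solutions is *admissible* if its meshes $\delta_n$ tend to $0$, the points $u_n(0)$ are bounded, $u_n(0)\rightharpoonup x_0$, and $\phi(u_n(0))\to\phi(x_0)$.

**Theorem 1.** *Assume* (L).

*(a) Assume* (C) *and* (K). *Discrete solutions exist for every initial point and every sufficiently fine partition. Every admissible sequence has a subsequence that $\sigma$-converges at each $t\ge0$.*

*(b) Assume* (U), *and either* (K) *or just* (S). *Let $(u_n)$ be admissible, with $u_n(t)\rightharpoonup\xi(t)$ for all $t\ge0$. Then $\xi\in AC^p_{\rm loc}([0,\infty))$ and*

$$\phi(\xi(T))+\frac1p\int_0^T|\xi'|^p+\frac1q\int_0^Tg(\xi)^q=\phi(x_0)\qquad\text{for all }T\ge0.\tag{1}$$

*Moreover, let $v_n$ be the discrete speed of $u_n$, equal to $d(x^{k-1},x^k)/\tau_k$ on $(t_{k-1},t_k]$. Then $\phi(u_n(t))\to\phi(\xi(t))$ for all $t\ge0$, and*

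$$v_n\to|\xi'|\ \text{ in }L^p_{\rm loc}([0,\infty)),\qquad|\partial\phi|(u_n)\to g(\xi)\ \text{ in }L^q_{\rm loc}([0,\infty)).$$

By (1), $\phi\circ\xi$ is nonincreasing with derivative $-|\xi'|^p/p-g(\xi)^q/q$ a.e., so $\xi$ is a *$p$-curve of maximal slope*. Thus (L), (C), (K) and (U) yield such a curve from every $x_0$ of finite energy. This is the existence theorem of [OZ], under exactly its hypotheses.

Part (a) corresponds to [OZ, Theorem 3.14 and Corollary 3.29]. Part (b) is [OZ, Theorem 3.30], with two differences.

1. We drop their Assumption 3.16, that the minimization problem is solvable at every point for every small step.
2. Their statement lists neither (K) nor (S). Their proof uses (S) tacitly, to transfer convergence from one interpolant to the other. It is a standing assumption in the symmetric theory (see [F, §2.2]), and Section 4 shows that the statement is false without it.

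## 2. Earlier proofs and what is new

The symmetric theorem is [AGS, Theorem 2.3.3]. Asymmetric versions under other hypotheses appear in [RMS] and [CRZ].

The difficulty is the third term of (1), which is lost if one only compares $x^k$ with $x^{k-1}$. The proofs known to me recover it from De Giorgi's lemma, first published in [A]. One sets

$$\Phi_s(x)=\inf_y\Big\{\phi(y)+\frac{d(x,y)^p}{p\,s^{p-1}}\Big\}$$

and solves this problem for every intermediate step $s\in(0,\tau)$. One then differentiates $\Phi_s(x)$ in $s$, integrates back, and passes to the limit along a second interpolant made of the intermediate minimizers.

The most concise account I know is that of Laux and Otto [LO], for a continuous energy on a compact space. The method is still the standard one: see [GPT], and [MR], where variational interpolants are called "an indispensable tool". Other existence proofs [DIL, RSSS, St, GQ] use different approximations in symmetric spaces and do not give part (b).

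**What is new** is that the third term, with its sharp constant, can be read off from the single minimization problem that defines the step. If the slope exceeds $c$ near $x$, then $\phi$ drops by $cr$ on the ball of radius $r$. Using the points of that ball as competitors, with $r=\tau c^{q-1}$, gains

$$cr-\frac{r^p}{p\tau^{p-1}}=\frac{\tau c^q}{q}.$$

This eliminates the intermediate minimization problems, the regularity and differentiation of $\Phi_s$, and the second interpolant with its estimates. In [OZ] these occupy Lemma 3.18, Theorem 3.19, Definition 3.22, and parts of Lemma 3.23 and Theorem 3.27. We also need neither Helly's theorem nor the uniform convexity of $L^p$. Apart from the existence of the speed, which is needed to state the theorem, the proof uses only basic integration theory and weak compactness in $L^p$.

Two ideas are borrowed. Lemma 2 is a form of the classical decrease principle, a consequence of Ekeland's argument [E]; see [I] and [DIL, §2.1], where it is applied to a scheme of projections onto sublevel sets. We prove it in full. Fleißner [F, Assumption 3.3 and Theorem 3.4] isolated an inequality like (8) below as a sufficient condition for the energy inequality. I have not seen the decrease principle used to prove that inequality. The compactness steps and the final use of Young's inequality follow [AGS].

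## 3. Proof of Theorem 1

### 3.1. One step

**Lemma 2.** *Let $\phi(x)<\infty$, $c,r>0$ and $B=\{z:d(x,z)\le r\}$. If $\inf_B\phi>\phi(x)-cr$, then some $z\in B$ has $\phi(z)\le\phi(x)$ and $|\partial\phi|(z)\le c$.*

*Proof.* It suffices to find $z\in B$ with

$$\phi(z)+c\,d(x,z)\le\phi(x),\qquad\phi(z)\le\phi(w)+c\,d(z,w)\quad\text{for all }w\in B.\tag{2}$$

Indeed, the first inequality forces $d(x,z)<r$. So $B$ is a neighbourhood of $z$, and the second inequality gives $|\partial\phi|(z)\le c$.

Under (K), take a minimizer of $\phi+c\,d(x,\cdot)$ on $B$. This case is all that the existence theorem needs.

Without (K), consider the closed sets $N(y)=\{w\in B:\phi(w)+c\,d(y,w)\le\phi(y)\}$. Note that $w\in N(y)$ implies $N(w)\subset N(y)$. Put $z_0=x$ and choose $z_{j+1}\in N(z_j)$ with $\phi(z_{j+1})\le\inf_{N(z_j)}\phi+2^{-j}$. For $i\le j$ we have $c\,d(z_i,z_j)\le\phi(z_i)-\phi(z_j)$, and $\phi$ is bounded below on $B$. By completeness, $z_j$ converges to some $z\in\bigcap_jN(z_j)$. If $w\in N(z)$, then

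$$\phi(w)\ge\phi(z_{j+1})-2^{-j}\ge\phi(z)-2^{-j}\quad\text{for all }j.$$

So (2) holds for $w\in N(z)$. It holds for the other $w\in B$ by the definition of $N(z)$. ∎

**Lemma 3.** *Let $\phi(x)<\infty$ and let $y$ minimize $\phi+d(x,\cdot)^p/(p\tau^{p-1})$. Put $v=d(x,y)/\tau$ and define the number $e$ by*

$$\phi(x)-\phi(y)=\tau\Big(\frac{v^p}{p}+e\Big).\tag{3}$$

*(i) We have $e\ge0$ and $|\partial\phi|(y)^q\le v^p$.*

*(ii) If $c>0$ and $e<c^q/q$, then some $z$ has $d(x,z)\le\tau c^{q-1}$, $\phi(z)\le\phi(x)$ and $|\partial\phi|(z)\le c$.*

*Proof.* Minimality says that for all $z$,

$$\phi(x)-\tau e=\phi(y)+\frac{\tau v^p}{p}\le\phi(z)+\frac{d(x,z)^p}{p\tau^{p-1}}.\tag{4}$$

Taking $z=x$ gives $e\ge0$. Inserting $d(x,z)\le\tau v+d(y,z)$ and letting $z\to y$ gives $|\partial\phi|(y)\le v^{p-1}$. This proves (i).

For (ii), let $B$ be the ball of Lemma 2 with $r=\tau c^{q-1}$. By (4),

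$$\inf_B\phi\ \ge\ \phi(x)-\tau e-\frac{\tau c^q}{p}\ >\ \phi(x)-\tau c^q=\phi(x)-cr.$$

Apply Lemma 2. ∎

### 3.2. Bounds

Let $(u_n)$ be admissible. We discard finitely many $n$ when convenient. Condition (C) holds in part (b) too, by (4) for any one step.

Put $\rho=d(o,\cdot)$ and $H=\phi+a+(b+1)\rho^p$, so that $H\ge\rho^p$. For a step from $x$ to $y$, convexity gives $\rho(y)^p-\rho(x)^p\le p\rho(y)^{p-1}\tau v$. By (3) and Young's inequality,

$$H(y)-H(x)\le\tau\Big(p(b+1)\rho(y)^{p-1}v-\frac{v^p}{p}\Big)\le\kappa\tau H(y),\qquad\kappa=\frac{(p(b+1))^q}{q}.$$

Hence $H(y)\le\exp(2\kappa\tau)H(x)$ once $\kappa\tau\le\frac12$. Iterating shows that, for each $T$, the set of all $u_n(t)$ with $t\le T$ is controlled. By (C), $\phi$ is also bounded below on it.

Let $e_n(t)$ be the number $e$ for the step of $u_n$ whose interval contains $t$. Summing (3) up to the step containing $T$ gives

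$$\phi(u_n(T))+\frac1p\int_0^Tv_n^p+\int_0^Te_n\le\phi(u_n(0)).\tag{5}$$

So $(v_n)$ is bounded in $L^p(0,T)$ for every $T$. The triangle inequality gives

$$d(u_n(s),u_n(t))\le\int_s^{t+\delta_n}v_n\qquad(s\le t).\tag{6}$$

Hölder's inequality and local reversibility then give

$$d(u_n(s),u_n(t))\le C_T\,(|t-s|+\delta_n)^{1/q}\qquad\text{for all }s,t\in[0,T].\tag{7}$$

### 3.3. Proof of (b)

We show that each term on the left of (5) has lower limit at least the corresponding term of (1). For the first term this is (L).

**The speed term.** Take a subsequence along which $\int_0^Tv_n^p$ tends to its lower limit and $v_n$ converges weakly in $L^p(0,T)$ to some $A$. By (6) and the lower semicontinuity of $d$, we have $d(\xi(s),\xi(t))\le\int_s^tA$ for $s\le t\le T$. Thus $\xi\in AC^p([0,T])$ and

$$\int_0^T|\xi'|^p\le\int_0^TA^p\le\liminf_n\int_0^Tv_n^p.$$

**The slope term.** By Fatou's lemma, it suffices to show that

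$$\liminf_ne_n(t)\ge\frac{g(\xi(t))^q}{q}\qquad\text{for every }t>0.\tag{8}$$

Let $c>0$ be such that $e_n(t)<c^q/q$ along a subsequence. Let $x_n$ be the starting point of the step containing $t$. Along this subsequence, Lemma 3(ii) gives points $z_n$ with

$$d(x_n,z_n)\to0,\qquad\phi(z_n)\le\phi(x_n),\qquad|\partial\phi|(z_n)\le c.$$

They form a controlled sequence, and $d(u_n(t),x_n)\to0$ by (7). So $z_n\rightharpoonup\xi(t)$ by (S), and therefore $g(\xi(t))\le c$. This proves (8).

**The energy identity.** Passing to the limit in (5) now gives "$\le$" in (1). Since $\xi(0)=x_0$, condition (U) and Young's inequality give the converse:

$$\phi(x_0)-\phi(\xi(T))\le\int_0^Tg(\xi)|\xi'|\le\frac1p\int_0^T|\xi'|^p+\frac1q\int_0^Tg(\xi)^q.$$

This proves (1). Since equality holds throughout, each of the three terms in (5) converges to its counterpart in (1). In particular $\phi(u_n(T))\to\phi(\xi(T))$. Equality in Young's inequality gives $|\xi'|^p=g(\xi)^q$ a.e. Call this function $f$.

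**Strong convergence.** Let $f_n$ be either $v_n^p$ or $|\partial\phi|(u_n)^q$. Lemma 3(i) and the definition of $g$ give $\liminf f_n\ge f$ a.e. Also $\int_0^Tf_n\le\int_0^Tv_n^p\to\int_0^Tf$. As in Scheffé's lemma, dominated convergence yields

$$\limsup_n\int_0^T|f_n-f|=\limsup_n\Big(\int_0^T(f_n-f)+2\int_0^T[f-f_n]_+\Big)\le0.$$

Both remaining convergences follow, because $|\alpha-\beta|^m\le|\alpha^m-\beta^m|$ for $\alpha,\beta\ge0$ and $m\ge1$. ∎

### 3.4. Proof of (a)

By (C), $\phi(y)\ge-a-2^pb\,d(o,x)^p-2^pb\,d(x,y)^p$. So if $1/(p\tau^{p-1})>2^pb$, a step of size $\tau$ from any $x$ has a controlled minimizing sequence. By (K), (L) and the lower semicontinuity of $d$, it has a minimizer.

Given an admissible sequence, use §3.2, (K) and a diagonal subsequence to get $u_n(s)\rightharpoonup\xi(s)$ for all rational $s\ge0$. Fix $t<T$, and let $y,y'$ be subsequential $\sigma$-limits of $u_n(t)$. By (7), for every rational $s\in[0,T]$,

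$$d(y,y')\le d(y,\xi(s))+d(\xi(s),y')\le2C_T|t-s|^{1/q}.$$

Hence $y=y'$. By (K), the sequence $u_n(t)$ $\sigma$-converges. ∎

This completes the proof of Theorem 1.

## 4. Condition (S) cannot be omitted

Let $p=2$, let $(w_n)$ be an orthonormal basis of $\ell^2$, and put $A_n=\frac1n(\mathbb Z+[0,\frac14])$. In the Hilbert space $\mathbb R\times\ell^2$, take the closed set and the energy

$$X=(\mathbb R\times\{0\})\cup\bigcup_{n\ge1}(A_n\times\{w_n\}),\qquad\phi(s,w)=-\tfrac34s.$$

Let $R$ be the set of right endpoints of the segments. It is countable and norm closed. Let $\sigma$ be generated by the weak topology and the set $X\setminus R$. The standing assumptions and (L) hold.

The slope is $0$ on $R$ and $\frac34$ elsewhere. Since $R$ is $\sigma$-closed, $g=|\partial\phi|$. An absolutely continuous curve stays in one horizontal line, and its speed vanishes a.e. on the preimage of $R$. So (U) holds.

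Completing the square shows that a step of size $\tau$ from $(s,w)$ is a point of $X$ nearest to $(s+\frac34\tau,w)$. Such a point always exists, on the same horizontal line, so Assumption 3.16 of [OZ] holds as well. For $\tau=1/n$, the step from $(k/n,w_n)$ goes to $((k+1)/n,w_n)$. We obtain an admissible sequence with

$$u_n(t)=(\lceil nt\rceil/n,\,w_n)\rightharpoonup\xi(t)=(t,0).$$

The left side of (1) is $(-\frac34+\frac12+\frac9{32})T=T/32$, while the right side is $0$.

## 5. The Finsler and regularization theorems

The introduction of [OZ] also highlights their Theorems 1.1 and 4.17. Their proofs obtain decay of the slope from further estimates on the discrete scheme. We argue on the curve itself, as Shimoyama [Sh] does in symmetric spaces. In place of the convexity argument in [Sh], we differentiate an average.

Convexity enters only through the inequality

$$\phi(x)\le\phi(y)+|\partial\phi|(x)\,d(x,y)-\frac\lambda p\,d(x,y)^p\qquad\text{whenever }|\partial\phi|(x)<\infty.\tag{9}$$

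**Lemma 4.** *Assume (9). Let $\xi\in AC^p_{\rm loc}([0,\infty))$ have finite energy, and let $G=|\partial\phi|\circ\xi$ be lower semicontinuous. Suppose that $|\xi'|^p\le G^q$ a.e. and $\phi(\xi(s))-\phi(\xi(t))=\int_s^tG^q$ for $s<t$.*

*If $p=2$ or $\lambda=0$, then $e^{\lambda t}G(t)$ is nonincreasing. If $p<2$ and $\lambda>0$, then $G(t)=0$ for all $t>0$.*

*Proof.* Fix $t$. Consider $s<t$ with $h=t-s$ small enough that $1+\lambda h^{p-1}>0$. Put

$$m(s)=\frac1h\int_s^tG^q,\qquad D=d(\xi(s),\xi(t)).$$

Hölder's inequality gives $hm\ge h^{1-p}D^p$. If $G(s)<\infty$, then (9) and Young's inequality give

$$\frac{hm}{q}=hm-\frac{hm}{p}\le G(s)D-\frac{\lambda+h^{1-p}}{p}D^p\le\frac hq\,G(s)^q(1+\lambda h^{p-1})^{1-q}.$$

So in all cases $G(s)^q\ge(1+\lambda h^{p-1})^{q-1}m(s)$.

The function $m$ is locally absolutely continuous, with $m'(s)=(m(s)-G(s)^q)/h$ a.e. By lower semicontinuity, $\liminf_{s\uparrow t}m(s)\ge G(t)^q$. Hence:

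- If $\lambda\ge0$, then $m'\le0$, so $G(s)^q\ge(1+\lambda h^{p-1})^{q-1}G(t)^q$.
- If $p=2$, then $m'\le-\lambda m$, so $G(s)^2\ge(1+\lambda h)e^{\lambda h}G(t)^2$.

This settles $\lambda=0$. For the other cases, split an arbitrary interval $[s,t]$ into $N$ equal parts, chain the inequalities, and let $N\to\infty$. For $p=2$ the total factor tends to $e^{2\lambda(t-s)}$. For $p<2$ and $\lambda>0$ it tends to $\infty$, while $G(s)<\infty$ for a.e. $s$. ∎

**Theorem 5** ([OZ, Theorem 1.1]). *Let $(M,F)$ be a forward complete Finsler manifold, $\phi\in C^1(M)$ and $x_0\in M$. There is a $C^1$ solution $\xi:[0,T)\to M$ of $\xi'=\nabla(-\phi)(\xi)$ with $\xi(0)=x_0$, such that $d(x_0,\xi(t))\to\infty$ as $t\to T$ if $T<\infty$.*

*If $\phi$ is $\lambda$-geodesically convex with $\lambda>0$, then $T=\infty$, $\xi(t)$ converges to the unique minimizer of $\phi$, and $F(\nabla(-\phi)(\xi(t)))$ decreases to $0$.*

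*Proof.* The field $V=\nabla(-\phi)$ is continuous, with $F(V)=|\partial\phi|$ and $d\phi(V)=-F(V)^2$. Closed forward balls are compact by the Hopf–Rinow theorem [BCS, Theorem 6.6.1].

Peano's theorem gives a maximal solution $\xi$ on some $[0,T)$. Suppose $T<\infty$ and $d(x_0,\xi(t_j))\le r$ for some $t_j\uparrow T$. Since $F(V)$ is bounded on the ball of radius $r+1$, the curve eventually stays in that ball and has a limit at $T$. Peano's theorem then extends it, a contradiction.

Geodesic convexity means that any $x,y$ are joined by a minimal geodesic $\gamma$ with

$$\phi(\gamma_t)\le(1-t)\phi(x)+t\phi(y)-\tfrac\lambda2t(1-t)d(x,y)^2.$$

Differentiating at $t=0$ gives (9) with $p=2$. Taking $x=x_0$ in (9) shows that $\{\phi\le\phi(x_0)\}$ is bounded, hence compact. This set contains $\xi$, because $(\phi\circ\xi)'=-G^2$ with $G=F(V(\xi))$. So $T=\infty$, and $\phi$ has a minimizer $\bar x$.

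Applying (9) to $(\bar x,y)$ and to $(y,\bar x)$ gives

$$\frac\lambda2d(\bar x,y)^2\le\phi(y)-\phi(\bar x)\le\frac{|\partial\phi|(y)^2}{2\lambda}.$$

Thus $\bar x$ is unique. By Lemma 4, $e^{\lambda t}G(t)$ is nonincreasing. So $G$ decreases to $0$, and $\xi(t)\to\bar x$. ∎

We return to a general $X$ and take $\sigma$ to be the metric topology. The proof of [OZ, Theorem 4.17] does so implicitly when it identifies $g$ with $|\partial\phi|$.

Their convexity hypothesis, Assumption 4.3, provides for any $x,y$ of finite energy a curve $\gamma$ such that, for all $t\in[0,1]$ and all small $\tau>0$,

$$\phi(\gamma_t)+\frac{d(x,\gamma_t)^p-t^pd(x,y)^p}{p\tau^{p-1}}\le(1-t)\phi(x)+t\phi(y)-\frac\lambda p(t-t^p)\,d(x,y)^p.\tag{10}$$

**Theorem 6** ([OZ, Theorem 4.17]). *Let $\phi$ be lower semicontinuous and satisfy (10). Let $\xi$ be a pointwise limit of an admissible sequence. Put $G=|\partial\phi|\circ\xi$ and $\lambda_\pm=\max\{\pm\lambda,0\}$. If $p=2$ or $\lambda=0$, then:*

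1. *On $(0,\infty)$, $e^{\lambda t}G(t)$ is finite, nonincreasing and right continuous, and $\xi$ is locally Lipschitz. If $\lambda\ge0$, then $\phi\circ\xi$ is convex.*
2. *At every $t>0$, the right derivative of $\phi\circ\xi$ is $-G(t)^q$, and the right speed $|\xi'|(t)$ exists and equals $G(t)^{q-1}$.*
3. *For every $t>0$,*

$$\frac tqG(t)^q\le e^{q\lambda_-t}\big(\phi(x_0)-\Phi_t(x_0)\big),\qquad tG(t)^q\le(1+2\lambda_+t)e^{-q\lambda t}\big(\phi(x_0)-\inf\phi\big).$$

*In the remaining case of [OZ], $p<2$ and $\lambda>0$, the curve is constant and $G=0$, so the assertions made there are trivial.*

*Proof.* **Inequality (9) holds.** Letting $\tau\to0$ in (10) gives $d(x,\gamma_t)\le t\,d(x,y)$. For fixed $\tau$, the fraction on the left of (10) is therefore $O(t^p)$. Subtract $\phi(x)$, divide by $t$ and let $t\to0$ to get (9).

Consequently $\{|\partial\phi|\le c\}$ is the closed set of those $x$ that satisfy $\phi(x)\le\phi(y)+c\,d(x,y)-\frac\lambda pd(x,y)^p$ for all $y$. So $|\partial\phi|$ is lower semicontinuous and equals $g$.

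**Condition (U) holds.** We shorten the averaging argument of [AGS, Theorem 1.2.5]. Parametrize the given curve by arclength as $\eta:[0,\ell]\to X$, extend it constantly beyond $\ell$, and put $E=\phi\circ\eta$. We may assume $\ell>0$ and $E(\ell)+\int_0^\ell g(\eta)<\infty$. By (9),

$$E(s)\le E(s+h)+h\,g(\eta(s))+|\lambda|h^p.$$

The function $E$ is lower semicontinuous, hence bounded below, and the case $h=\ell$ shows that it is integrable on $[0,\ell]$. Integrating in $s$ and dividing by $h$ gives

$$\frac1h\int_0^hE\le E(\ell)+\int_0^\ell g(\eta)+|\lambda|\ell h^{p-1}.$$

Let $h\to0$ and use lower semicontinuity at $0$ to obtain (U).

**Conclusion.** Theorem 1(b) and Lemma 4 now apply, with $|\xi'|=G^{q-1}$ and $(\phi\circ\xi)'=-G^q$ a.e. This settles the case $p<2$, $\lambda>0$. It also proves assertion 1, since $G\in L^q_{\rm loc}$ and a nonincreasing lower semicontinuous function is right continuous.

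Right continuity gives the derivative in assertion 2, and also

$$\limsup_{h\downarrow0}\frac{d(\xi(t),\xi(t+h))}{h}\le G(t)^{q-1}.$$

When $G(t)>0$, the matching lower bound follows from $\phi(\xi(t))-\phi(\xi(t+h))\le(G(t)+o(1))\,d(\xi(t),\xi(t+h))$.

For assertion 3, monotonicity gives

$$\int_0^tG^q\ge G(t)^q\int_0^te^{q\lambda s}\,ds.$$

The last integral is at least $te^{-q\lambda_-t}$. If $\lambda>0$, so that $q=2$, it is also at least $te^{2\lambda t}/(1+2\lambda t)$. On the other hand, $\int_0^tG^q\le\phi(x_0)-\inf\phi$, while (1) and Hölder's inequality give $\frac1q\int_0^tG^q\le\phi(x_0)-\Phi_t(x_0)$. Both estimates follow. ∎

The applications in [OZ] to Funk spaces and to heat flow are not reproved here.
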